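\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of Fuglede's conjecture in $\Z_{p^nqr}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang proved that the spectral subsets of $\Z_{p^nqr}$ are exactly its tiles. We give a short, self-contained proof of both implications. If $qr$ divides the size of a spectral set, a counting argument suffices. If, say, $q$ does not, we read the orthogonality relations in characteristic $q$. This removes $q$ from the order of the group, and an elementary induction finishes the proof. No earlier case of Fuglede's conjecture is used.
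\end{abstract}

\section{Introduction}

Let $\Omega\subseteq\R^d$ have finite positive measure. One calls $\Omega$ \emph{spectral} when $L^2(\Omega)$ has an orthogonal basis of exponentials $e^{2\pi i\langle\lambda,x\rangle}$, and a \emph{tile} when some family of its translates partitions $\R^d$ up to a null set. The following conjecture is due to Fuglede \cite{F74}.

\begin{conjecture}
The spectral subsets of $\R^d$ are exactly the tiles.
\end{conjecture}

After Tao's counterexample \cite{T04}, both implications were disproved for $d\ge3$ \cite{FMM06,KM06}, and a recent preprint does the same for $d=2$ \cite{Z26}. The conjecture is true for convex bodies \cite{LM22}. For $d=1$ it is closely tied to its analogue in the cyclic groups $\Z_N$ \cite{DL14}.

With $p,q,r,s$ denoting distinct primes, that analogue was proved for $N=p^n$ \cite{L02}, $p^nq$ \cite{MK17}, $p^nq^2$ \cite{KMSV20}, $pqr$ \cite{Shi19}, $p^2qr$ \cite{So23} and $pqrs$ \cite{KMSV22}. Preprints from 2026 treat square-free $N$ \cite{TZ26} and $N=p^nq^m$ \cite{FK26,SW26}. The implication ``Tile $\Rightarrow$ Spectral'' was proved by Malikiosis \cite{M22} when $N$ is a prime power times a square-free number, and for general $N$ it follows from \cite{L02} and the preprint \cite{P26}. Our subject is the following theorem of Zhang \cite{Z24}.

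\begin{theorem}\label{main}
For distinct primes $p,q,r$ and any $n\ge1$, the spectral subsets of $\Z_{p^nqr}$ are exactly its tiles.
\end{theorem}

To our knowledge, the proof in \cite{Z24} is the only complete one in the literature. It takes one implication from \cite{M22}. For the other it starts from \cite{MK17,Shi19,So23} and carries out a long case analysis of zero sets in the group ring. The proof below needs only linear algebra and basic properties of cyclotomic polynomials. Its idea is that a spectral pair in $\Z_{p^nqr}$ whose size is prime to $q$ becomes a spectral pair in $\Z_{p^nr}$ over a field of characteristic $q$. Such pairs can be classified by induction, and the one substantial step is Lemma~\ref{key}.

The closest earlier argument is that of Tan and Zhang \cite{TZ26}, who also discard a prime that does not divide the size of the pair. They show, by a Gram matrix computation, that the projected pair is spectral over $\mathbb{C}$, and they need the discarded prime to be odd. Their theorem could replace our Section~\ref{tools} when $q$ and $r$ are both odd, but it does not cover $\Z_{2p^nr}$. By staying in characteristic $q$ we make the projection step immediate and include $q=2$.

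Several ingredients are borrowed. Reducing individual cyclotomic divisibilities modulo a prime is a device used in \cite{KMSV22}; here the whole pair is reduced, and the induction runs in positive characteristic. The two inductive steps in Lemma~\ref{induction}, the search for a difference that is a unit, and the relation \eqref{rect} are modular versions of standard tools \cite{KMSV20,MK17,So23}. The count in Section~\ref{count} is the one in \cite[Section~4.1]{Z24}. Section~\ref{tiles} reproves a case of \cite{M22} by Tijdeman's dilation theorem, as \L aba and Meyerowitz did for square-free $N$ (see \cite{Shi19}).

Section~\ref{prelim} introduces a class of sets that are both spectral and tiles. Section~\ref{tools} studies spectral pairs in characteristic $q$. In Section~\ref{proof} we show that all spectral sets and all tiles of $\Z_{p^nqr}$ belong to this class.

\section{Preliminaries}\label{prelim}

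The sets called spectral or tiles are always nonempty. For $A\subseteq\Z_N$ put $A(X)=\sum_{a\in A}X^a$, with exponents in $[0,N-1]$. We write $\Phi_d$ for the $d$th cyclotomic polynomial, and $\zeta=e^{2\pi i/N}$.

\begin{definition}
Let $A,B,T\subseteq\Z_N$. We call $(A,B)$ a \emph{spectral pair}, and $A$ \emph{spectral}, if $|A|=|B|$ and $A(\zeta^{b-b'})=0$ for all distinct $b,b'\in B$. We write $A\oplus T=\Z_N$, and call $A$ a \emph{tile}, if $(a,t)\mapsto a+t$ is a bijection $A\times T\to\Z_N$.
\end{definition}

A square matrix with orthogonal columns of equal nonzero length has orthogonal rows. So if $(A,B)$ is a spectral pair, then so is $(B,A)$, and $\Phi_d\mid B(X)$ whenever $d$ is the order of a nonzero element of $A-A$. We often use that two elements of $\Z_N$ of the same order differ by a unit factor.

\begin{lemma}[Tijdeman \cite{Ti95}]\label{dilation}
If $A\oplus T=\Z_N$ and $c\ge1$ is prime to $|A|$, then $(a,t)\mapsto ca+t$ is a bijection $A\times T\to\Z_N$.
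\end{lemma}

\begin{proof}
We recall the proof from \cite{CM99}. By iteration we may assume that $c$ is prime. Modulo $c$ and $X^N-1$,
\[
A(X^c)T(X)\equiv A(X)^cT(X)\equiv|A|^{c-1}\sum_{x\in\Z_N}X^x\equiv\sum_{x\in\Z_N}X^x .
\]
So the map is onto, and $|A||T|=N$.
\end{proof}

Let $\PP$ be the set of prime powers greater than $1$ that divide $N$. Let $s=\ell^j\in\PP$, with $\ell$ prime and $\ell^m\,\|\,N$. We say that $s$ \emph{separates} $x,y\in\Z_N$ if
\[
x\equiv y\pmod{\ell^{j-1}}\qquad\text{and}\qquad x\not\equiv y\pmod{\ell^j}.
\]
Put $s^*=\ell^{m+1-j}$. Then $s^{**}=s$, and
\begin{equation}\label{dual}
s\text{ separates }x,y\iff\text{the $\ell$-part of the order of $x-y$ is $s^*$.}
\end{equation}
For $S\subseteq\PP$ put $S^*=\{s^*:s\in S\}$ and $w(S)=\prod_{\ell^j\in S}\ell$. Finally, let $S_A=\{s\in\PP:\Phi_s\mid A(X)\}$. The product of these $\Phi_s$ divides $A(X)$ in $\Z[X]$, and $\Phi_{\ell^j}(1)=\ell$. Hence
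\begin{equation}\label{divides}
w(S_A)\text{ divides }|A|.
\end{equation}

\begin{definition}
A set $A\subseteq\Z_N$ is \emph{$S$-separated} if any two distinct elements of $A$ are separated by a member of $S$. It has \emph{type $S$} if in addition $|A|=w(S)$.
\end{definition}

Having a type is a way of stating the Coven--Meyerowitz conditions in terms of differences; compare \cite{LL22}. The complement and the spectrum in the next proof are those of \cite{CM99} and \cite{L02}.

\begin{lemma}\label{type}
\begin{enumerate}
\item[(1)] If $A$ is $S$-separated, then $|A|\le w(S)$.
\item[(2)] If $A$ has type $S$, then $A$ is a tile, $A$ is spectral, and $S=S_A$. In particular, a set has at most one type.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=\ell^j\in\PP$, let the \emph{$s$-digit} of $x$ be the coefficient of $\ell^{j-1}$ in the base $\ell$ expansion of $x\bmod\ell^m$. By the Chinese remainder theorem, every choice of digits gives exactly one element of $\Z_N$. Elements separated by $s$ have different $s$-digits, which proves (1).

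Let $D_S$ consist of the elements whose $s$-digits vanish for all $s\notin S$. Then $|D_S|=w(S)$, and only members of $S$ can separate elements of $D_S$. Suppose that $A$ has type $S$, and put $T=D_{\PP\setminus S}$. Then $(A-A)\cap(T-T)=\{0\}$ and $|A||T|=N$, so $A\oplus T=\Z_N$.

Let $\xi\ne1$ be a complex $N$th root of unity, and write $\xi=\prod_\ell\xi_\ell$ with $\xi_\ell$ of $\ell$-power order. The tiling gives $A(\xi)T(\xi)=0$, and summing digit by digit gives
\[
T(\xi)=\prod_{\ell^j\in\PP\setminus S}\Phi_{\ell^j}(\xi_\ell).
\]
Thus $A(\xi)=0$ whenever the order of $\xi$ is a product of pairwise coprime members of $S$. By \eqref{dual}, every nonzero difference in $D_{S^*}$ has such an order, so $(A,D_{S^*})$ is a spectral pair. We also get $S\subseteq S_A$, and \eqref{divides} forces equality.
\end{proof}

\section{Technical tools}\label{tools}

In this section $p,q,r$ are distinct primes, $\F$ is an algebraically closed field of characteristic $q$, and $M$ divides $p^nr$. Since $q\nmid M$, the $M$th roots of unity in $\F$ form a cyclic group of order $M$.

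\begin{definition}
Sets $A,B\subseteq\Z_M$ form a \emph{$q$-spectral pair} if $|A|=|B|$, $q\nmid|A|$, and
\begin{equation}\label{orth}
\begin{gathered}
A(\omega^{b-b'})=0\text{ for all distinct }b,b'\in B\\
\text{and all primitive $M$th roots of unity }\omega\in\F.
\end{gathered}
\end{equation}
\end{definition}

Equivalently, \eqref{orth} says that $A(X)$ vanishes at every root of unity in $\F$ whose order is that of a nonzero element of $B-B$.

\begin{lemma}\label{reduce}
Let $(A,B)$ be a spectral pair in $\Z_{qM}$ with $q\nmid|A|$. Then reduction modulo $M$ is injective on $A$ and on $B$, and the images form a $q$-spectral pair.
\end{lemma}

\begin{proof}
Let $\omega\in\F$ be any primitive $M$th root of unity. It is a root of $\Phi_{qM}$, because $\Phi_{qM}\equiv\Phi_M^{q-1}\pmod q$. So $e^{2\pi i/(qM)}\mapsto\omega$ defines a ring homomorphism, and therefore $A(\omega^{b-b'})=0$ for distinct $b,b'\in B$. As $A(1)\ne0$ in $\F$, this implies $b\not\equiv b'\pmod M$. The same argument applies to $(B,A)$.
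\end{proof}

\begin{lemma}\label{linear}
Let $A,B\subseteq\Z_M$ satisfy \eqref{orth}, with $q\nmid|A|$. Then $|B|\le|A|$. If $|B|=|A|$, then $(B,A)$ is also a $q$-spectral pair, and for each primitive $M$th root of unity $\omega\in\F$,
\begin{equation}\label{expand}
|A|\,\omega^{xb}=\sum_{a\in A}B(\omega^{x-a})\,\omega^{ab}\qquad(x\in\Z_M,\ b\in B).
\end{equation}
\end{lemma}

\begin{proof}
The matrices $U=(\omega^{ab})_{a\in A,b\in B}$ and $V=(\omega^{-ab})_{b\in B,a\in A}$ satisfy $VU=|A|I$, so $|B|\le|A|$. If they are square, then also $UV=|A|I$, which is \eqref{orth} for $(B,A)$. Multiplying $VU=|A|I$ on the left by the row $(\omega^{xb})_{b\in B}$ gives \eqref{expand}.
\end{proof}

\begin{lemma}\label{key}
Let $(A,B)$ be a $q$-spectral pair in $\Z_M$, with $M>1$. Then for some prime $\ell\mid M$, one of $A,B$ lies in a single class modulo $\ell$ or is invariant under translation by $M/\ell$.
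\end{lemma}

\begin{proof}
Suppose not. Then $B-B$ contains a unit. This is clear if $M$ is a prime power. Otherwise take $b,b'\in B$ that are incongruent modulo $p$. If they are congruent modulo $r$, take $b''\in B$ in another class modulo $r$; then $b''-b$ or $b''-b'$ is a unit.

Hence $A(X)$ vanishes at all primitive $M$th roots of unity in $\F$. The product $A(X)\prod_{\ell\mid M}(X^{M/\ell}-1)$, taken over primes $\ell$, then vanishes at all $M$th roots of unity, so it is zero in $\F[X]/(X^M-1)$. If $M$ is a power of $\ell$, this says that $A$ is invariant under $M/\ell$, contrary to our assumption. So $M=p^hr$ with $h\ge1$. With $u=M/p$ and $v=M/r$, comparing coefficients gives
\begin{equation}\label{rect}
\one_A(x+v)-\one_A(x)\equiv\one_A(x+u+v)-\one_A(x+u)\pmod q
\end{equation}
for all $x\in\Z_M$.

Choose $a\in A$ with $a+u\notin A$. Let $K=\langle u,v\rangle=p^{h-1}\Z_M$, the subgroup of order $pr$. If $a'\in A$ lies outside $a+K$, then $p^{h-1}\nmid a-a'$. Since $u=p^{h-1}r$, the element $a+u-a'$ then has the same order as $a-a'$, and so $B(\omega^{a+u-a'})=0$. Thus \eqref{expand} at $x=a+u$, divided by $\omega^{ab}$, reads
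\begin{equation}\label{local}
|A|\,\omega^{ub}=\sum_{a'\in A\cap(a+K)}B(\omega^{a+u-a'})\,\omega^{(a'-a)b}\qquad(b\in B).
\end{equation}
The left side is nonzero, so some coefficient $B(\omega^{a+u-a'})$ is nonzero. Here $a+u-a'\in K\setminus\{0\}$. It follows that
\begin{equation}\label{missing}
\text{one of $p$, $r$, $pr$ is not the order of any element of $A-A$.}
\end{equation}

\medskip
\noindent\textbf{Claim: $A\cap(a+K)=a+\langle v\rangle$.}

For $j\in\Z_r$ let $Y_j=\{i\in\Z_p:a+iu+jv\in A\}$. By \eqref{rect}, the function $\one_{Y_j}-\one_{Y_0}$ is constant modulo $q$. Since $0\in Y_0$ and $1\notin Y_0$, either $Y_j=Y_0$, or $q=2$ and $Y_j$ is the complement of $Y_0$. Suppose the complement occurs. Then $p,r\ge3$, so some $Y_j$ has two elements and two of the nonempty sets $Y_j$ coincide. These give differences of orders $p$ and $r$, while $Y_0$ and its complement give one of order $pr$. This contradicts \eqref{missing}. So all $Y_j$ equal $Y_0$. If $|Y_0|\ge2$, all three orders occur again. Hence $Y_0=\{0\}$, as claimed.

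\medskip
By the claim, the right side of \eqref{local} depends only on $b\bmod r$. The left side determines $b\bmod p$. So elements of $B$ that are congruent modulo $r$ are congruent modulo $p$. Our assumption is symmetric in $A$ and $B$, so the claim also shows that $B$ contains a coset of $\langle v\rangle$. As $v=p^h$, this coset meets every class modulo $r$ and lies in one class modulo $p$. Therefore all of $B$ lies in one class modulo $p$, a contradiction.
\end{proof}

\begin{lemma}\label{induction}
If $(A,B)$ is a $q$-spectral pair in $\Z_M$, then there is an $S$ such that $A$ has type $S$ and $B$ has type $S^*$.
\end{lemma}

\begin{proof}
We use induction on $M$. For $M=1$ take $S=\emptyset$. Let $M>1$. The statement is symmetric in $A$ and $B$, so by Lemma~\ref{key} we may assume that, for some prime $\ell\mid M$,
\begin{enumerate}
\item[(i)] $B$ lies in a single class modulo $\ell$, or
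\item[(ii)] $A$ is invariant under translation by $M/\ell$.
\end{enumerate}
Let $\bar A$ be the image of $A$ in $\Z_{M/\ell}$, and let
\[
B_y=\{z\in\Z_{M/\ell}:y+\ell z\in B\}\qquad(0\le y<\ell).
\]
In case (ii) the map $A\to\bar A$ is $\ell$-to-one. In case (i) it is injective: if $a-a'$ is a multiple of $M/\ell$, then all terms of $B(\omega^{a-a'})$ are equal, so this sum is nonzero and $a=a'$.

In both cases $q\nmid|\bar A|$, and $A(X)$ and $\bar A(X)$ have the same zeros among the $(M/\ell)$th roots of unity in $\F$. The embedding $z\mapsto\ell z$ of $\Z_{M/\ell}$ in $\Z_M$ preserves orders. So $(\bar A,B_y)$ satisfies \eqref{orth}, and $|B_y|\le|\bar A|$ by Lemma~\ref{linear}. Since $\sum_y|B_y|=|A|$, equality holds for the one nonempty $B_y$ in case (i), and for all $y$ in case (ii). Thus $(\bar A,B_y)$ is a $q$-spectral pair whenever $B_y$ is nonempty.

By induction, $\bar A$ has a type $S$ and $B_y$ has the dual type in $\Z_{M/\ell}$. By Lemma~\ref{type}(2), $S$ does not depend on $y$. By \eqref{dual}, having the dual type of $S$ is a condition only on the size of a set and the orders of its differences. So each nonempty $y+\ell B_y$ has type $S^*$ in $\Z_M$, where the dual is now taken with respect to $M$. Also, elements of $A$ with different images in $\bar A$ are separated by a member of $S$. This settles case (i).

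In case (ii) let $\ell^m\,\|\,M$, so that $\ell^m\notin S$. Distinct elements of $A$ with the same image in $\bar A$ are separated by $\ell^m$. Elements of $B$ in different classes modulo $\ell$ are separated by $\ell=(\ell^m)^*$. Since $|A|=|B|=\ell\,w(S)$, the set $A$ has type $S\cup\{\ell^m\}$ and $B$ has the dual type.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $N=p^nqr$. By Lemma~\ref{type}(2), it is enough to show that every spectral set and every tile in $\Z_N$ has a type.

\subsection{Spectral sets with $qr\nmid|A|$}

Let $(A,B)$ be a spectral pair. By the symmetry between $q$ and $r$ we may assume that $q\nmid|A|$. By Lemmas~\ref{reduce} and \ref{induction}, $A$ maps injectively onto a subset of $\Z_{p^nr}$ of some type $S$. Then $A$ itself has type $S$.

\subsection{Spectral sets with $qr\mid|A|$}\label{count}

Let $(A,B)$ be a spectral pair, and let $I$ be the set of powers of $p$ that separate two elements of $A$ which are congruent modulo $qr$. Then $A$ is $(I\cup\{q,r\})$-separated, so $|A|\le p^{|I|}qr$ by Lemma~\ref{type}(1). For each $s\in I$, the set $A-A$ has an element of order $s^*$, so $s^*\in S_B$. By \eqref{divides}, $p^{|I|}$ divides $|B|=|A|$. Since $qr$ also divides $|A|$, we get $|A|=p^{|I|}qr$. Thus $A$ has type $I\cup\{q,r\}$.

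\subsection{Tiles}\label{tiles}

Let $A\oplus T=\Z_N$, and put $d=\gcd(|A|,qr)$ and $e=qr/d$. Since $|A||T|=N$, the integer $e$ is prime to $|A|$ and $d$ is prime to $|T|$. Applying Lemma~\ref{dilation} to each factor, we see that $(a,t)\mapsto cea+dt$ is injective on $A\times T$ for every $c\ge1$ prime to $N$. Hence, for $a,a'\in A$ and $t,t'\in T$,
\begin{equation}\label{orders}
\text{$e(a-a')$ and $d(t-t')$ have the same order only if $a=a'$ and $t=t'$.}
\end{equation}

Let $a,a'\in A$ be distinct and congruent modulo $d$. Then $e(a-a')$ is a multiple of $qr$, and it is nonzero by \eqref{orders} with $t=t'$. So some power $s$ of $p$ separates $a$ and $a'$, and $e(a-a')$ has order $s^*$. Let $I$ be the set of all $s$ that arise in this way. Define $J$ likewise from the pairs in $T$ that are congruent modulo $e$. By \eqref{orders}, $I$ and $J$ are disjoint, so $|I|+|J|\le n$.

The set $A$ is $S$-separated, where $S$ consists of $I$ and the primes dividing $d$. So $|A|\le w(S)=dp^{|I|}$, and likewise $|T|\le ep^{|J|}$. Therefore
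\[
N=|A||T|\le qr\,p^{|I|+|J|}\le N .
\]
Equality holds throughout, so $A$ has type $S$. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
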